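\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\rL}{\mathrm{L}}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}

\begin{document}

\title[An elementary construction of an exotic II$_1$ factor]
{An elementary construction of an exotic II$_1$ factor without property Gamma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chifan, Ioana and Kunnawalkam Elayavalli found a separable II$_1$ factor without property Gamma that is not elementarily equivalent to any tracial von Neumann algebra of positive $1$-bounded entropy. We give a short proof of their theorem. Our factor is built from plain free products and crossed products by $\mathbb F_2$, and it fails property Gamma by the original argument of Murray and von Neumann. The proof uses no property (T), intertwining techniques, lifting theorems or analysis of amalgamated free products. We also show that the factor is Connes-embeddable.
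\end{abstract}

\maketitle

\section{Introduction}

Two tracial von Neumann algebras are \emph{elementarily equivalent} when some ultrapower of the first is isomorphic to some ultrapower of the second \cite{FHS}. Central sequences distinguish a continuum of II$_1$ factors in this sense \cite{BCI}, but they say nothing about factors without property Gamma. The first explicit pair of inequivalent non-Gamma factors came from the following theorem of Chifan, Ioana and Kunnawalkam Elayavalli \cite[Theorem A]{CIKE}. Here $h$ is the $1$-bounded entropy of Jung and Hayes \cite{Jung,Hayes}. The purpose of this paper is to give a simpler proof.

\begin{main}\label{A}
There is a separable II$_1$ factor $M$ without property Gamma such that the following holds for every tracial von Neumann algebra $(N,\tau)$ with $h(N)>0$. If $\cU,\cV$ are ultrafilters on arbitrary sets, then no embedding of $M^{\cU}$ into $N^{\cV}$ has image containing the diagonal copy of $N$.

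In particular, $M$ is not elementarily equivalent to any such $N$, for example to $\rL(\mathbb F_2)$.
\end{main}

The earlier constructions attach paths of commuting Haar unitaries to a factor by iterated amalgamated free products. Their main difficulty is to show that this does not create central sequences. In \cite{CIKE} this is done with property (T) and the deformation/rigidity results of \cite{IPP}, and a lifting lemma is needed to pass to the ultrapower; see also \cite{HI,KEP}. The shortest previous proof that we know is the $3$-handle construction of Gao, Kunnawalkam Elayavalli and Patchell \cite{GKEP}. It needs no lifting lemma, but it relies on \cite[Theorem 1.1]{IPP}, on property (T) and weak spectral gap for $\rL(\mathrm{SL}_3(\mathbb Z))$, and on the Haagerup property of $\rL(\mathbb F_2)$. Together with Jekel, these authors later removed property (T) \cite{GJKEP}, using normal forms in iterated amalgamated free products and weak containment of bimodules.

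We replace all of these tools by a construction that can be checked directly from the definition of freeness. It yields the following.

\begin{main}\label{B}
There are a separable II$_1$ factor $M$, Haar unitaries $a,b\in M$ and a $\|\cdot\|_2$-dense set $D\subset\cU(M)$ containing $a$ such that:
\begin{enumerate}
\item $\|x-\tau(x)1\|_2\leq 14\max\{\|[x,a]\|_2,\|[x,b]\|_2\}$ for all $x\in M$.
\item For every finite $F\subset D$ there are Haar unitaries $z,t_1,t_2\in M$ with $[z,t_1]=[z,t_2]=0$ such that each $u\in F$ is a product $u=u_2u_1$ of unitaries satisfying $[u_1,t_1]=[u_2,t_2]=0$.
\end{enumerate}
\end{main}

Condition (1) rules out property Gamma. Condition (2) passes to ultrapowers coordinate by coordinate, and the standard properties of $h$ then give the next statement. Theorem \ref{A} follows from it in one line.

\begin{main}\label{C}
If $M$ is as in Theorem \ref{B}, then $h(M^{\cU})\leq 0$ for every ultrafilter $\cU$.
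\end{main}

The construction also has a simple random matrix model. This gives an additional result, which is not needed for Theorems \ref{A}--\ref{C}.

\begin{main}\label{D}
The factor $M$ in Theorems \ref{A}--\ref{C} can be taken to be Connes-embeddable.
\end{main}

A factor that is not Connes-embeddable has $h(M^{\cU})=-\infty$, so Theorem \ref{A} can also be deduced from the much deeper results of \cite{MIP}. Theorem \ref{D} shows that our example is not of this kind. The corresponding question for the factor of \cite{CIKE} was left open there. Inequivalent Connes-embeddable non-Gamma factors were first found by Peterson \cite{Pet}, who showed by other methods that $\rL(\mathbb F_n)$ is not elementarily equivalent to any property (T) factor. We know of no earlier Connes-embeddable factor satisfying Theorem \ref{A}.

\subsection*{Comments on the proofs of Theorems \ref{B} and \ref{C}}

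Let $D$ be a countable set of unitaries in a tracial von Neumann algebra $Q$. Adjoin free Haar unitaries $v(u)$, $u\in D$, and write
$$u=\big(uv(u)\big)\cdot v(u)^*.$$
The $v(u)$ generate an algebra that is free from $Q$, and so do the $uv(u)$. After adjoining further free copies of $Q$, each of these two algebras is therefore fixed pointwise by an automorphism that shifts the copies. The two automorphisms define an action of $\mathbb F_2$, and in the crossed product they are implemented by the unitaries $t_1,t_2$ of condition (2). Every nontrivial element of $\mathbb F_2$ moves $Q$ to a free copy of itself, and this is what keeps central sequences out. We start from $\rL(\mathbb F_2)$ and repeat the step countably many times. What is new here is the factorization and the action that goes with it.

Several ideas come from earlier work. The plan of forcing commutation relations in an inductive limit and detecting them by $h$ is that of \cite{CIKE}. The path $u_1,t_1,z,t_2,u_2$ is a $3$-handle in the sense of \cite{GKEP}, attached to the two factors of $u$ instead of to prescribed unitaries. The idea of proving the absence of property Gamma from the bimodule structure of the successive inclusions is taken from \cite{GJKEP}. Our bimodules are coarse, not only weakly coarse, which is why the argument of \cite[\S6.2]{MvN} applies directly. The proof of Theorem \ref{C} is the usual sequential commutation argument, as in \cite[Corollary 4.8]{Hayes} and \cite{CIKE}, phrased with the Pinsker algebras of \cite{HJNS}.

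\section{Preliminaries}

\subsection{Tracial von Neumann algebras}

All traces are faithful normal tracial states, and all inclusions and automorphisms preserve them. An element is \emph{centered} if its trace is zero. A unitary is \emph{Haar} if all its nonzero powers are centered. We write $\cU(M)$ for the unitary group of $M$, and $M^{\cU}$ for the tracial ultrapower along an ultrafilter $\cU$. Every unitary of $M^{\cU}$ is represented by a family of unitaries of $M$. A separable II$_1$ factor $M$ has \emph{property Gamma} if $M'\cap M^\omega\neq\mathbb C1$ for a free ultrafilter $\omega$ on $\mathbb N$.

If $P$ is generated by free subalgebras $P_1$ and $P_2$, we write $P=P_1*P_2$. Automorphisms $\theta_i$ of $P_i$ then extend to an automorphism $\theta_1*\theta_2$ of $P$. A \emph{reduced word} is a nonempty product of centered elements taken alternately from $P_1$ and $P_2$. Let $\cK_0\subset\rL^2(P)$ be the closed span of the reduced words that begin with a letter from $P_2$, and put $\cK_1=\mathbb C1\oplus\cK_0$. By the definition of the free product, the multiplication map $x\otimes\xi\mapsto x\xi$ gives unitaries
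\begin{equation}\label{fock}
\rL^2(P_1)\otimes\cK_1\cong\rL^2(P),\qquad
\rL^2(P_1)\otimes\cK_0\cong\rL^2(P)\ominus\rL^2(P_1).
\end{equation}
Multiplying a reduced word on the right by one letter affects its first letter only if the word has length one. Hence
\begin{equation}\label{right}
\cK_0P_1\subset\cK_0,\qquad \cK_1P_2\subset\cK_1.
\end{equation}

\subsection{1-bounded entropy}

For a diffuse von Neumann subalgebra $Q$ of a tracial von Neumann algebra $M$, let $h(Q:M)\in\{-\infty\}\cup[0,\infty]$ be the $1$-bounded entropy of $Q$ in the presence of $M$ \cite[Definition A.2]{Hayes}. Put $h(M)=h(M:M)$. One has $h(\rL(\mathbb F_2))=\infty$. We use only the following general properties, which are collected in \cite[\S2.3]{HJKE}. The algebras $Q,Q_1,Q_2,Q_\alpha$ below are diffuse.

\begin{fact}\label{mono}
If $Q_1\subset Q_2\subset M_2\subset M_1$, then $h(Q_1:M_1)\leq h(Q_2:M_2)$.
\end{fact}

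\begin{fact}[{\cite[Proposition 4.5]{Hayes}}]\label{ultra}
If $Q\subset M$, then $h(Q:M)=h(Q:M^{\cU})$ for every ultrafilter $\cU$. (For principal $\cU$ there is nothing to prove.)
\end{fact}

\begin{fact}\label{abelian}
If $Q\subset M$ is hyperfinite, for instance abelian, then $h(Q:M)\leq0$.
\end{fact}

\begin{fact}[{\cite[Lemma A.12]{Hayes}}]\label{join}
If $Q_1,Q_2\subset M$ have diffuse intersection, then $h(Q_1\vee Q_2:M)\leq h(Q_1:M)+h(Q_2:M)$.
\end{fact}

\begin{fact}[{\cite[Lemma A.10]{Hayes}}]\label{chain}
If $(Q_\alpha)$ is an increasing chain in $M$, then $h(\bigvee_\alpha Q_\alpha:M)=\sup_\alpha h(Q_\alpha:M)$.
\end{fact}

\section{A freeness lemma}

The following lemma is well known. We include the proof.

\begin{lemma}\label{free}
Let $S$ be a tracial von Neumann algebra and $P=S*\rL(\mathbb F_J)$, where $\mathbb F_J$ is the free group on generators $v_j$, $j\in J$. Let $u_j\in\cU(S)$ and $w_j=u_jv_j$ for $j\in J$. Then $P=S*\{w_j\mid j\in J\}''$.
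\end{lemma}

\begin{proof}
Consider a product
\begin{equation}\label{word}
x_0v_{j_1}^{\varepsilon_1}x_1\cdots v_{j_n}^{\varepsilon_n}x_n,
\qquad n\geq1,\quad x_k\in S,\quad \varepsilon_k=\pm1.
\end{equation}
Call it \emph{admissible} if $x_k$ is centered whenever it stands between some $v_j$ and its inverse, in either order. Splitting each $x_k$ into a scalar and a centered element writes an admissible product as a linear combination of reduced words in $S*\rL(\mathbb F_J)$. So admissible products have trace zero.

Now replace every $v_j$ by $w_j=u_jv_j$ in an admissible product. The result is again of the form \eqref{word}. A coefficient $x_k$ in the position $v_jx_kv_j^{-1}$ is unchanged, and one in the position $v_j^{-1}x_kv_j$ becomes $u_j^*x_ku_j$. So the new product is admissible and has trace zero.

In particular, nontrivial reduced group words in the $w_j$ are centered, and so are alternating products of such words with centered elements of $S$. Thus $\{w_j\mid j\in J\}''$ is free from $S$. The two algebras generate $P$ because $v_j=u_j^*w_j$.
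\end{proof}

\section{A crossed product construction}

Throughout, $G$ is the free group on two generators $s_1,s_2$.

\begin{definition}\label{Phi}
Let $Q$ be a separable tracial von Neumann algebra and $D\subset\cU(Q)$ a countable set containing $1$. Let $S=*_{g\in G}Q_g$ be a free product of copies of $Q$, and identify $Q$ with $Q_e$. Let $\alpha$ be the shift action of $G$ on $S$, so that $\alpha_g(Q_{g'})=Q_{gg'}$. Put $P=S*\rL(\mathbb F_D)$, and denote the generators of $\mathbb F_D$ by $v(u)$, $u\in D$. Set
$$w(u)=uv(u),\qquad B_1=\{v(u)\mid u\in D\}'',\qquad B_2=\{w(u)\mid u\in D\}''.$$
By Lemma \ref{free}, $P=S*B_1=S*B_2$. We can therefore define automorphisms of $P$ by
$$\sigma_{s_1}=\alpha_{s_1}*\mathrm{id}_{B_1},\qquad\sigma_{s_2}=\alpha_{s_2}*\mathrm{id}_{B_2}.$$
Since $G$ is free, they determine an action $\sigma$ of $G$ on $P$, which extends $\alpha$. We define
$$\Phi(Q,D)=P\rtimes_\sigma G.$$
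This is a separable tracial von Neumann algebra containing $Q$. Its canonical unitaries are denoted by $\lambda_g$, $g\in G$.
\end{definition}

\begin{proposition}\label{step}
The algebra $\widetilde Q=\Phi(Q,D)$ has the following properties.
\begin{enumerate}
\item There is a closed subspace $\cK\subset\rL^2(\widetilde Q)$ with $\cK Q\subset\cK$ such that multiplication gives a unitary $\rL^2(Q)\otimes\cK\cong\rL^2(\widetilde Q)\ominus\rL^2(Q)$.
\item There are Haar unitaries $z,t_1,t_2\in\widetilde Q$ with $[z,t_1]=[z,t_2]=0$ such that each $u\in D$ is a product $u=u_2u_1$ of unitaries of $\widetilde Q$ satisfying $[u_1,t_1]=[u_2,t_2]=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write $P=P_1*P_2$ with $P_1=Q$ and $P_2=(*_{g\neq e}Q_g)*B_1$. With $\cK_0,\cK_1$ as in \eqref{fock}, put
$$\cK=\cK_0\oplus\bigoplus_{g\neq e}\cK_1\lambda_g.$$
Since $\rL^2(\widetilde Q)=\bigoplus_{g\in G}\rL^2(P)\lambda_g$, \eqref{fock} gives the required unitary. If $x\in Q$ and $g\neq e$, then $\lambda_gx=\alpha_g(x)\lambda_g$ and $\alpha_g(x)\in Q_g\subset P_2$. So $\cK Q\subset\cK$ by \eqref{right}.

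(2) The Haar unitary $t_i=\lambda_{s_i}$ commutes with $B_i$. Take $z=v(1)=w(1)\in B_1\cap B_2$. For $u\in D$, take $u_1=v(u)^*\in B_1$ and $u_2=w(u)\in B_2$.
\end{proof}

\section{Proofs of main results}

\subsection{Proof of Theorem \ref{B}}\label{proofB}

Let $\Gamma$ be the free group on generators $a,b$, and let $M_0=\rL(\Gamma)$. Given $M_n$, choose a countable $\|\cdot\|_2$-dense set $D_n\subset\cU(M_n)$ containing $1$, $a$ and all the earlier sets $D_k$. Put $M_{n+1}=\Phi(M_n,D_n)$. Let
$$M=\Big(\bigcup_nM_n\Big)''$$
be the tracial inductive limit, and let $D=\bigcup_nD_n$. Then $M$ is separable, and $D$ is dense in $\cU(M)$ by Kaplansky's density theorem. Every finite subset of $D$ lies in some $D_n$, so condition (2) follows from Proposition \ref{step}(2).

We turn to condition (1). Suppose that $\rL^2(M_n)=\bigoplus_{\gamma\in\Gamma}\gamma\cE_n$ for a closed subspace $\cE_n$. This holds for $n=0$ with $\cE_0=\mathbb C1$. Apply Proposition \ref{step}(1) to $M_n\subset M_{n+1}$, and let $\cW_n$ be the image of $\cE_n\otimes\cK$ under the multiplication map. Then $\cW_nM_n\subset\cW_n$ and
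$$\rL^2(M_{n+1})\ominus\rL^2(M_n)=\bigoplus_{\gamma\in\Gamma}\gamma\cW_n.$$
So the induction continues with $\cE_{n+1}=\cE_n\oplus\cW_n$. The space $\cW=\bigoplus_n\cW_n$ is invariant under right multiplication by $\Gamma$, and
$$\mathcal H:=\rL^2(M)\ominus\mathbb C1=\bigoplus_{\gamma\neq e}\mathbb C\gamma\ \oplus\ \bigoplus_{\gamma\in\Gamma}\gamma\cW.$$
The representation $\pi(\gamma)\xi=\gamma\xi\gamma^{-1}$ of $\Gamma$ on $\mathcal H$ permutes the summands of the first kind by conjugation, and those of the second kind by left translation.

Let $X\subset\Gamma$ be the set of reduced words beginning with $a$ or $a^{-1}$. Let $p$ be the projection of $\mathcal H$ onto $\bigoplus_{\gamma\in X}(\mathbb C\gamma\oplus\gamma\cW)$, and put $p_\gamma=\pi(\gamma)p\pi(\gamma)^*$. We have $X\cup aXa^{-1}=\Gamma\setminus\{e\}$ and $X\cup aX=\Gamma$. The words in $bX\cup bXb^{-1}$ begin with $b$, and those in $b^{-1}X\cup b^{-1}Xb$ begin with $b^{-1}$. Therefore
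$$p+p_a\geq1,\qquad p+p_b+p_{b^{-1}}\leq1.$$
For a unit vector $\xi\in\mathcal H$, put $r=\langle p\xi,\xi\rangle$ and $\delta=\max\{\|\pi(a)\xi-\xi\|_2,\|\pi(b)\xi-\xi\|_2\}$. Then $|\langle p_\gamma\xi,\xi\rangle-r|\leq2\delta$ for $\gamma\in\{a,b,b^{-1}\}$. The two inequalities above give $1\leq2r+2\delta$ and $3r-4\delta\leq1$, so $\delta\geq1/14$. This proves condition (1). It also shows that $M$ has trivial center. As $M$ is infinite dimensional, it is a II$_1$ factor.\qed

\subsection{Proofs of Theorems \ref{C} and \ref{A}}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\cU$ be an ultrafilter on a set $I$. Call a diffuse von Neumann subalgebra $Q\subset M^{\cU}$ \emph{small} if $h(Q:M^{\cU})\leq0$. The algebra $\{a\}''$ is small by Fact \ref{abelian}. By Fact \ref{chain} and Zorn's lemma, it lies in a maximal small algebra $\Pi$. By Fact \ref{join}, $\Pi$ contains every small algebra that contains $a$.

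Let $u\in M^{\cU}$ be represented by a family $(u^{(i)})_{i\in I}$ of elements of $D$. Apply condition (2) to $\{a,u^{(i)}\}$ for each $i\in I$. We obtain Haar unitaries $z,t_1,t_2\in M^{\cU}$ and factorizations into unitaries $a=a_2a_1$ and $u=u_2u_1$ such that the algebras
$$\{z,t_1\}'',\quad\{z,t_2\}'',\quad\{t_1,a_1\}'',\quad\{t_1,u_1\}'',\quad\{t_2,a_2\}'',\quad\{t_2,u_2\}''$$
are abelian. Each of them after the first shares a Haar unitary with an earlier one. By Facts \ref{abelian} and \ref{join}, together they generate a small algebra. This algebra contains $a$ and $u$, so $u\in\Pi$.

Since $D$ is dense in $\cU(M)$, such unitaries $u$ are $\|\cdot\|_2$-dense in the unitary group of $M^{\cU}$. Hence $\Pi=M^{\cU}$, that is, $h(M^{\cU})\leq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $M$ be as in Theorem \ref{B}. Condition (1) gives $M'\cap M^\omega=\mathbb C1$, so $M$ does not have property Gamma.

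Suppose that some embedding gives $N\subset M^{\cU}\subset N^{\cV}$, with $N$ included diagonally in $N^{\cV}$. Since $M^{\cU}$ is a II$_1$ factor, the embedding automatically preserves the trace, and $N$ is diffuse. Facts \ref{ultra} and \ref{mono} and Theorem \ref{C} give
$$h(N)=h(N:N^{\cV})\leq h(M^{\cU}:M^{\cU})\leq0.$$
So there is no such embedding if $h(N)>0$. In particular, there is then no isomorphism $M^{\cU}\cong N^{\cV}$.
\end{proof}

\subsection{Proof of Theorem \ref{D}}

This subsection uses two further published results.
\begin{itemize}
\item[(i)] Independent Haar distributed random unitaries in $\mathrm U(n)$ converge in $*$-distribution, for the expected normalized trace, to free Haar unitaries. They are asymptotically free from any family of deterministic unitary matrices that converges in $*$-distribution (\cite{Voi}; see \cite[Lecture 23]{NS}).
\item[(ii)] The amalgamated free product of two separable Connes-embeddable tracial von Neumann algebras over a hyperfinite subalgebra is Connes-embeddable \cite[Corollary 4.5]{BDJ}.
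\end{itemize}

The algebra $\rL(\mathbb F_2)$ is Connes-embeddable, and this property passes to inductive limits. By the construction in Subsection \ref{proofB}, it is enough to prove the following.

\begin{proposition}
In Definition \ref{Phi}, assume that $Q$ is Connes-embeddable and generated by $D$. Then $\Phi(Q,D)$ is Connes-embeddable.
\end{proposition}

\begin{proof}
Choose matrices $u^{(n)}\in\mathrm U(n)$, for $u\in D$, whose joint $*$-distribution converges to that of $(u)_{u\in D}$. Equip $\Omega_n=\mathrm U(n)^G\times\mathrm U(n)^D$ with its Haar probability measure and put $A_n=\rL^\infty(\Omega_n)$. Denote the coordinates by $C_g$ and $V(u)$, and view them as unitaries in $A_n\otimes\mathbb M_n(\mathbb C)$. Set
$$W(u)=C_eu^{(n)}C_e^*V(u).$$
By left invariance of Haar measure, $(C,V)\mapsto(C,W)$ is a measure preserving bijection of $\Omega_n$. We may thus shift the $C$ coordinates while keeping either $V$ or $W$ fixed. This gives automorphisms $\beta_{s_1},\beta_{s_2}$ of $A_n$ which, applied entrywise, satisfy
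$$\beta_{s_i}(C_g)=C_{s_ig},\qquad\beta_{s_1}(V(u))=V(u),\qquad\beta_{s_2}(W(u))=W(u).$$
They determine an action $\beta$ of $G$ on $A_n$.

Let $\omega$ be a free ultrafilter on $\mathbb N$. If $c_g$ and $v(u)$ are free Haar unitaries that are free from $Q$, then the algebras $c_gQc_g^*$, $g\in G$, and $\{v(u)\mid u\in D\}''$ are free. Hence (i) gives a trace preserving embedding $\iota:P\to\prod_\omega(A_n\otimes\mathbb M_n(\mathbb C))$ with
$$\iota(\alpha_g(u))=(C_gu^{(n)}C_g^*)_n,\qquad\iota(v(u))=(V(u))_n.$$
It follows that $\iota(w(u))=(W(u))_n$. Checking on the generators of $S$ and $B_i$, we see that $\iota$ intertwines $\sigma_{s_i}$ with $\beta_{s_i}$ for $i=1,2$. Sending $\lambda_g$ to the corresponding canonical unitaries therefore extends $\iota$ to a trace preserving embedding
$$P\rtimes_\sigma G\longrightarrow\prod\nolimits_\omega\big((A_n\rtimes_\beta G)\otimes\mathbb M_n(\mathbb C)\big).$$
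Finally, $A_n\rtimes G=(A_n\rtimes\langle s_1\rangle)*_{A_n}(A_n\rtimes\langle s_2\rangle)$, and the three algebras on the right are hyperfinite. So $A_n\rtimes G$ is Connes-embeddable by (ii). Matrix amplifications of Connes-embeddable algebras, and separable subalgebras of their ultraproducts, are again Connes-embeddable. This finishes the proof.
\end{proof}

\end{document}
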